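\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}#2}
\newcommand{\oc}{\omega_{\rm cone}}
\newcommand{\ol}{\omega_{\log}}
\newcommand{\ow}{\omega_{\rm WP}}
\DeclareMathOperator{\Ric}{Ric}

\title[Sharp asymptotics of twisted K\"ahler-Einstein metrics]{Sharp asymptotics of twisted K\"ahler-Einstein metrics along the discriminant locus}
\author{Claude}
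\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to quasi-isometry, the twisted K\"ahler-Einstein metric on the base of a Calabi-Yau fiber space near every simple normal crossings point of the discriminant. It is a conical metric in which each normal direction is multiplied by its own product of powers of logarithms, with exponents given by the limiting mixed Hodge structures. This closes the logarithmic gap in a theorem of Gross-Tosatti-Zhang. When the base is a surface, with no assumption on its singularities or on the discriminant, we also show that the pullback of the metric to a log resolution is bounded by a conical metric. This proves a strong form of a conjecture of Tosatti-Zhang for such bases, and hence for all threefolds.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies the singularities of the canonical K\"ahler metric $\omega$ on the base of a fiber space $f:M^m\to N^n$, $0<n<m$, with Calabi-Yau fibers. This metric was introduced by Song-Tian \cite{ST}. It is defined away from the discriminant locus, where it solves
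\begin{equation}\label{twisted}
\Ric(\omega)=\lambda\omega+\ow,
\end{equation}
with $\lambda\in\{0,-1\}$ and $\ow\geq0$ the Weil-Petersson form of the fibers. It is the limit of collapsing Ricci-flat metrics \cite{To} and of collapsing K\"ahler-Ricci flows \cite{ST}.

For $n=1$ the singularities of $\omega$ are well understood \cite{He,GTZ2}. In higher dimensions, Gross-Tosatti-Zhang \cite{GTZ} proved that near the simple normal crossings (snc) points of the discriminant, $\omega$ is conical up to unspecified powers of a logarithm. The questions about Gromov-Hausdorff limits that motivated their work have since been settled \cite{STZ,LT,Sz,LTZ}, but to our knowledge their pointwise estimates are still the best ones available in general. We obtain the optimal form of these estimates, and for $n=2$ we also treat all the remaining points of the discriminant.

\subsection{The two settings}
Our results hold in both settings of \cite{GTZ}. In the \emph{Calabi-Yau setting}, $M$ is projective with a holomorphic volume form $\Omega$, the map $f$ is surjective with connected fibers, $N$ is a normal projective variety with a K\"ahler metric $\omega_N$, $\lambda=0$, and $\mathcal M$ is a constant multiple of $\Omega\wedge\ov\Omega$. In the \emph{K\"ahler-Ricci flow setting}, $M$ is compact K\"ahler with $K_M$ semiample, $f$ is the map to the canonical model given by a basis $\{\sigma_i\}$ of $H^0(M,\ell K_M)$, $\omega_N=\frac1\ell\omega_{FS}|_N$, $\lambda=-1$, and $\mathcal M=(\sum|\sigma_i|^2)^{1/\ell}$. In both cases $\omega=\omega_N+\ddbar\varphi$, where $\varphi$ is bounded and
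$$\omega^n=e^{-\lambda\varphi}f_*\mathcal M.$$

Let $D\subset N$ be the union of $N^{\rm sing}$ and the divisorial part of the set of critical values of $f$. The remaining critical values play no role, since $\omega$ and the period map of the fibers extend smoothly across them \cite[Proposition 3.1 and its proof]{GTZ}. We write $X\asymp Y$ for $C^{-1}Y\leq X\leq CY$, and $[\eta]^2=\mn\,\eta\wedge\ov\eta$ for a $(1,0)$-form $\eta$.

\subsection{The normal crossings locus}
Take a smooth point of $N$ with coordinates, centered there, in which $D=\{z_1\cdots z_k=0\}$. By \cite[Theorems 1.1 and 1.4]{GTZ} there are rational numbers $0<\alpha_j\leq1$ such that, if we put
$$\oc=\sum_{j\leq k}\frac{[dz_j]^2}{|z_j|^{2-2\alpha_j}}+\sum_{j>k}[dz_j]^2,\qquad x_j=-\log|z_j|^{2\alpha_j},\qquad T=\max_{j\leq k}x_j,$$
then near the origin
\begin{equation}\label{old}
C^{-1}T^{-C}\oc\leq\omega\leq CT^C\oc.
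\end{equation}
The logarithm on the left is removed in \cite{GTZ} if $n\leq2$, or if $N$ is smooth and $D$ is snc everywhere.

To each nonempty $I\subset\{1,\dots,k\}$, the limiting mixed Hodge structure along $\{z_j=0,\ j\in I\}$ attaches a homogeneous polynomial
$$P_I=\mathrm{const}\cdot Q\Big(\big(\textstyle\sum_{j\in I}x_jN_j\big)^{d_I}v_I,\ov{v_I}\Big)$$
of degree $d_I\leq m-n$, with nonnegative coefficients. Here $Q$ is the polarization, $2\pi\alpha_jN_j$ is the logarithm of the unipotent part of the monodromy around $\{z_j=0\}$, and $v_I$ is the limit of the holomorphic volume forms of the fibers; see section \ref{sectvol}. Set
$$\kappa_j(I)=\frac{\de\log P_I}{\de x_j}(1,\dots,1)\geq0,\qquad\text{so that}\qquad\sum_{j\in I}\kappa_j(I)=d_I.$$
Our first main result is the following.

\begin{theorem}\label{main1}
Near the origin, on the region where $x_1\geq\dots\geq x_k$, we have
\begin{equation}\label{sharp}
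\omega\asymp\sum_{j\leq k}\ \prod_{l=j}^k\left(\frac{x_l}{x_{l+1}}\right)^{\kappa_j(\{1,\dots,l\})}\frac{[dz_j]^2}{|z_j|^{2-2\alpha_j}}+\sum_{j>k}[dz_j]^2,
\end{equation}
where $x_{k+1}=1$. The same holds, after relabeling, for every other ordering of $x_1,\dots,x_k$.
\end{theorem}

At a smooth point of $D$ this reads
$$\omega\asymp(-\log|z_1|)^{d_{\{1\}}}\frac{[dz_1]^2}{|z_1|^{2-2\alpha_1}}+\sum_{j>1}[dz_j]^2.$$
At a crossing the exponents need not be integers. For an elliptic fibration in which loci of fibers of types $I_a$ and $I_b$ cross, we have $\alpha_1=\alpha_2=1$ and $P_{\{1,2\}}=ax_1+bx_2$, so for $x_1\geq x_2$
$$\omega\asymp x_1x_2^{-\frac b{a+b}}[dz_1]^2+x_2^{\frac b{a+b}}[dz_2]^2+\sum_{j>2}[dz_j]^2.$$
Here the density of $\omega^n$ is comparable to $x_1+x_2$ for all $a,b\geq 1$. Thus even matching upper and lower bounds on the volume form do not determine the metric up to quasi-isometry.

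The product in \eqref{sharp} lies between $1$ and $x_j^{m-n}$, which gives:

\begin{corollary}\label{cor1}
Near every snc point of $D$ we have
$$C^{-1}\oc\leq\omega\leq C\sum_{j\leq k}(-\log|z_j|)^{m-n}\frac{[dz_j]^2}{|z_j|^{2-2\alpha_j}}+C\sum_{j>k}[dz_j]^2.$$
In particular, $\omega$ is bounded above by a multiple of any conical metric with strictly smaller cone angles.
\end{corollary}

\subsection{Application to the conical bound on a resolution}
As in \cite[\S2]{GTZ}, let $\pi:\ti N\to N$ be a resolution such that $E=\pi^{-1}(D)=\bigcup E_i$ is an snc divisor, and $\pi$ is an isomorphism wherever $N$ is smooth and $D$ is snc. Let $s_i$ be a defining section of $E_i$, with a Hermitian norm $|s_i|\leq1$, and put $\Lambda=1-\sum\log|s_i|$. The following problem comes from \cite{TZ}; see also \cite[\S1.4]{GTZ} and \cite[\S1.3]{LT}.

\begin{conjecture}[Tosatti-Zhang]\label{conj}
For some log resolution $\pi$ and some K\"ahler metric $\oc$ with conical singularities along $E$, we have $\pi^*\omega\leq C\Lambda^C\oc$.
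\end{conjecture}

This is known when $n=1$ \cite{GTZ2}, when $M$ is hyperk\"ahler \cite{TZ}, when $N$ is smooth and $D$ is snc \cite{GTZ}, and when a certain divisor coming from the canonical bundle formula is $\pi$-ample \cite{LT}. In general, \cite{GTZ} gives the estimate with an extra pole of uncontrolled order along the exceptional divisor; see also \cite{Br}. Our second main result removes both this pole and the logarithm when the base is a surface.

\begin{theorem}\label{main2}
If $\dim N=2$, then $\pi^*\omega\leq C\oc$ on $\ti N\setminus E$, for every conical metric $\oc$ whose cone angles along $E$ are sufficiently small.
\end{theorem}

\begin{corollary}
Conjecture \ref{conj} holds whenever $\dim N\leq2$, and in particular whenever $\dim M\leq3$.
\end{corollary}

We do not settle Conjecture \ref{conj} for $n\geq3$. Our proof relies on comparison cones of nonnegative bisectional curvature, and we have no substitute for these in higher dimensions.

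\subsection{Strategy of proof}
In section \ref{sectvol} we compare the volume form, and one of its second derivatives, with the polynomial $P=P_{\{1,\dots,k\}}$. In section \ref{sectsnc} we split $\log P$ into one weight for each coordinate. Each diagonal entry of $\omega$, divided by its model, then has a logarithm that is subharmonic up to a bounded correction. The errors are largest where two of the $x_j$ are close, and to absorb them we first show that the coordinate directions are not far from orthogonal.

In section \ref{sectsurf} we prove Theorem \ref{main2}. We single out one exceptional curve $E_0$ over each bad point. A bound for $\omega$ along the generic part of $E_0$ propagates to the other curves with an arbitrarily small loss in the exponent. In turn, the propagated bound improves the exponent along $E_0$ by a fixed amount. After finitely many rounds the pole from \cite{GTZ} has become a zero.

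\section{Asymptotics of the volume form}\label{sectvol}
Polynomial asymptotics of Hodge norms, and their factorization along boundary strata, go back to Cattani-Kaplan-Schmid \cite{CKS}; see also \cite{GG,GGLR}. We derive here the precise form that we need. We work on a polydisc $U$ as in Theorem \ref{main1}, which we shrink freely, so that all the $x_j$ are large. Let $p=m-n$, and let $dV$ be the Euclidean volume form.

In the Calabi-Yau setting, $\sigma=\Omega/(dz_1\wedge\dots\wedge dz_n)$ is a holomorphic volume form on the fibers, and $\omega^n=c\|\sigma\|^2dV$, with the $L^2$ norm. In the flow setting, let $\Omega$ be the $\ell$-th root of a section of $\ell K_M$ without zeros over $U$. It lives on an \'etale cyclic cover of $f^{-1}(U)$, and we use one connected component of the fibers of this cover, as in \cite[\S7]{GTZ}. Then $\omega^n=e^\phi\|\sigma\|^2dV$ for a suitable bounded potential $\phi$ of $\omega$.

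Make a base change $z_j=w_j^\nu$ for $j\leq k$, $z_j=w_j$ for $j>k$, with $\nu$ sufficiently divisible. In both settings, primitive cohomology gives a real variation of Hodge structure of weight $p$, with polarization $Q$ and unipotent monodromy, whose Hodge bundle $\mathcal F^p$ has rank one. For the section $s=c\prod z_j^{1-\alpha_j}\sigma$ and $\psi=\|s\|^2$ we have
\begin{equation}\label{vol}
\omega^n=e^{-\lambda\phi}\psi\prod_{j\leq k}|z_j|^{2\alpha_j-2}dV,\qquad\ow=-\ddbar\log\psi.
\end{equation}
By \cite[Theorems 2.1 and 7.1 and their proofs]{GTZ}, $C^{-1}\leq\psi\leq CT^C$, and $s$ generates the canonical extension of $\mathcal F^p$. In other words $s=e^{N(\tau)}v(w)$, where $v$ is holomorphic and nowhere zero on the whole polydisc, $N(\tau)=\sum\tau_jN_j$, and $\tau_j=-\mn\alpha_j\log z_j$. Since $\tau_j-\ov{\tau_j}=\mn x_j$, we get $\psi=\Psi(w,x(w))$, where
$$\Psi(w,x)=\mn^{\,p}Q\big(e^{\mn N(x)}v(w),\ov{v(w)}\big)=\sum_{|a|\leq p}c_a(w)x^a$$
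is a polynomial in $x$ with real analytic coefficients.

Put $D_I=\{w_j=0,\ j\in I\}$ and $D_I^\circ=D_I\setminus\bigcup_{j\notin I}D_{\{j\}}$. We write $x_I$ for the vector obtained from $x$ by setting the entries outside $I$ equal to zero. We use the following standard facts.

\smallskip
(H1) By the Schwarz lemma for period maps \cite[\S3]{Sc},
$$\ow\leq C\sum_{j\leq k}\frac{[dz_j]^2}{|z_j|^2x_j^2}+C\sum_{j>k}[dz_j]^2.$$

(H2) By \cite{Sc,CK}, the operators $N(t_I)$ with $t_j>0$ for $j\in I$ all have the same weight filtration $W=W^I$, centered at $p$. It is preserved by every $N_j$, and $Q(W_i,W_l)=0$ for $i+l<2p$. Each $w\in D_I^\circ$ gives a mixed Hodge structure with weight filtration $W$, polarized by all these operators, on which the $N_j$ with $j\in I$ have type $(-1,-1)$. Its Hodge numbers are independent of $w$, and its $\mathcal F^p$ is spanned by $v_I=e^{N(\tau_{I^c})}v(w)$. So $v_I$ has pure type $(p,d_I)$ in the Deligne splitting, for an integer $0\leq d_I\leq p$.

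(H3) The descent lemma \cite[Lemma 1.16]{CKS2} (see also \cite[Theorem 3.2]{Ca}) says that for $j\in I$ the image of $N_j$, with the form $(N_ju,N_ju')\mapsto Q(u,N_ju')$, is again a mixed Hodge structure polarized by the $N(t_I)$, now centered at $p-1$.
\smallskip

Let $a$ be a multi-index supported in $I$. After $|a|$ descents, $N^av_I$ lies in the top step of the Hodge filtration, so it is primitive. Hence, for $w\in D_I^\circ$,
\begin{equation}\label{descent}
N^av(w)\neq0\ \Longrightarrow\ |a|\leq d_I\text{ and }\mn^{\,p+d_I}Q\big(N^aN(t_I)^{d_I-|a|}v_I,\ov{v_I}\big)>0.
\end{equation}
We define $P_I=\mn^{\,p+d_I}Q(N(x_I)^{d_I}v_I,\ov{v_I})$, at any one point of $D_I^\circ$. By \eqref{descent} it is nonzero and has nonnegative coefficients. The next lemma shows that it is independent of the point, up to a positive factor.

Let $I_l=\{1,\dots,l\}$, $d_l=d_{I_l}$ and $P=P_{I_k}$, and define the monomial
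$$\mathfrak m(x)=\prod_{l=1}^k(x_l/x_{l+1})^{d_l},\qquad x_{k+1}=1.$$

\begin{lemma}\label{poly}
\begin{itemize}
\item[(a)] For $w\in D_I$, the polynomial $\Psi(w,\cdot)$ has degree at most $d_I$ in $x_I$, and its part of degree $d_I$ has the form $P_I(x_I)\,q_I(w,x_{I^c})$.
\item[(b)] We have $q_I(w,x_{I^c}(w))\geq c>0$ on $D_I^\circ$, near the origin.
\item[(c)] $P$ has degree exactly $d_I$ in $x_I$, and its part of this degree is $P_I(x_I)P^I(x_{I^c})$, where $P^I$ has nonnegative coefficients. The monomial $\mathfrak m$ occurs in $P$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $d=d_I$, and let $1_I$ be the indicator vector of $I$.

(a) By continuity we may assume $w\in D_I^\circ$. Then $v\in W_{p+d}$, so $Q(N^av,\ov v)=0$ if $|a_I|>d$. The map $N(x_I)^d:\mathrm{Gr}^W_{p+d}\to\mathrm{Gr}^W_{p-d}$ sends the class of $v_I$ into the part of type $(p-d,0)$, which is a line. So this class is an eigenvector of $N(1_I)^{-d}N(x_I)^d$, and therefore so is the class of $v$. This endomorphism does not depend on $w$, and $D_I^\circ$ is connected, so the eigenvalue is constant. It equals $P_I(x_I)/P_I(1_I)$. This proves (a), with
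\begin{equation}\label{qI}
q_I=\frac{\mn^{\,p+d}}{d!\,P_I(1_I)}Q\big(e^{\mn N(x_{I^c})}N(1_I)^dv,\ov v\big).
\end{equation}

(b) By \eqref{descent}, $q_I(w,x_{I^c}(w))$ is positive on $D_I^\circ$. Let $w''$ denote the variables outside $I$, and let $\psi_t(w'')$ be the value of $\psi$ at the point where $w_j>0$ and $x_j=t$ for $j\in I$. By (a), $t^{-d}\psi_t\to P_I(1_I)q_I$ locally uniformly on $D_I^\circ$. The function $-\log\psi_t$ is psh and bounded above, so it extends across the divisor. Hence on a fixed smaller polydisc $\psi_t$ is at least its minimum over the distinguished boundary. That boundary is a compact subset of $D_I^\circ$, and (b) follows by letting $t\to\infty$.

(c) We have $N(1_I)^dv(0)\neq0$, since otherwise \eqref{qI} would tend to zero as $w''\to0$ along the diagonal, contradicting (b). So $N^av(0)\neq0$ for some $a$ supported in $I$ with $|a|=d$. By \eqref{descent}, applied to $I_k$ at $w=0$, we get $\de^aP\not\equiv0$. As $P$ is a positive multiple of the top homogeneous part of $\Psi(0,\cdot)$, the first assertion now follows from (a).

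Moving the origin to a point of $D_{I_l}^\circ$, we see in the same way that the part of $P_{I_l}$ of top degree in $x_1,\dots,x_{l-1}$ is a positive multiple of $P_{I_{l-1}}x_l^{d_l-d_{l-1}}$. By induction on $l$, $\mathfrak m$ occurs in $P$.
\end{proof}

Call $a$ \emph{admissible} if $a_1+\dots+a_l\leq d_l$ for all $l$. We have
\begin{equation}\label{abel}
x^a=\prod_{l=1}^k(x_l/x_{l+1})^{a_1+\dots+a_l}.
\end{equation}
So on the sector $x_1\geq\dots\geq x_k\geq1$ an admissible monomial is at most $\mathfrak m$, and it is at most $\mathfrak m\,x_{l+1}/x_l$ if the $l$-th inequality is strict. All monomials of $P$ are admissible, so $P\asymp\mathfrak m$ on this sector. The same applies to each $P_{I_l}$, in its own variables.

\begin{proposition}\label{volest}
Near the origin $\psi\asymp P(x)$. Moreover, there is $0<\ve<1$ such that wherever $x_j=T$ we have
\begin{equation}\label{wp}
\alpha_j^{-2}|z_j|^2(\ow)_{j\ov j}=-\frac{\de^2\log P}{\de x_j^2}+O(T^{-2-\ve}).
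\end{equation}
\end{proposition}
\begin{proof}
We may assume $x_1\geq\dots\geq x_k$ and $j=1$. If $a$ is not admissible, let $l$ be the first index where the inequality fails. Then $c_a$ vanishes on $D_{I_l}$, so \eqref{abel} gives $|c_a(w)|x^a\leq Ce^{-cx_l}x_l^p\,\mathfrak m$. The admissible terms add up to $\Psi(0,x)+O(|w|\mathfrak m)$, and $\Psi(0,x)=c'P+O(\mathfrak m/x_k)$ with $c'>0$. Thus $\psi/P\to c'$ at the origin.

For \eqref{wp}, let $l$ be the first index with $x_{l+1}\leq x_l^{1/(2p)}$, and put $I=I_l$. Then $x_l\geq T^{2\ve}$, where $2\ve=(2p)^{-k}$. So the $w_i$ with $i\in I$ are smaller than any power of $T$, and up to such errors we may evaluate the $c_a$ on $D_I$. There, by Lemma \ref{poly}(a), only terms with $a_1+\dots+a_i\leq d_i$ for all $i\leq l$ survive. Those with $|a_I|<d_I$ are bounded by $CP_I\,x_l^{-1}x_{l+1}^p\leq CT^{-\ve}P_I$.

The operator $X=-\alpha_1^{-1}z_1\de_{z_1}$ and its conjugate act on $x^a$ as $\de/\de x_1$, and they send $c_a$ to $O(|w_1|)$. Using Lemma \ref{poly}(b), we find that $\psi$, $X\psi$ and $X\ov X\psi$ equal
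$$q_I\big(\de_{x_1}^iP_I+O(T^{-i-\ve}P_I)\big)\quad\text{for }i=0,1,2\text{ respectively}.$$
Therefore $X\ov X\log\psi=\de_{x_1}^2\log P_I+O(T^{-2-\ve})$. The same argument, with $P^I\geq c$ in place of $q_I$, gives $\de_{x_1}^2\log P=\de_{x_1}^2\log P_I+O(T^{-2-\ve})$. Now \eqref{wp} follows from \eqref{vol}.
\end{proof}

\section{The case of a normal crossings point}\label{sectsnc}
In this section we prove Theorem \ref{main1}. Norms without a subscript, and the Laplacian $\Delta=\tr{\omega}{\ddbar}$, refer to $\omega=\mn g_{i\ov j}dz_i\wedge d\ov z_j$. For a holomorphic vector field $V$ and a holomorphic $1$-form $\eta$, both without zeros, the Bochner formula and \eqref{twisted} give
\begin{equation}\label{bochner}
\Delta\log|V|^2\geq-\lambda-\frac{|V|^2_{\rm WP}}{|V|^2},\qquad\Delta\log|\eta|^2\geq\lambda.
\end{equation}
Recall that $-\lambda\geq 0$. We begin with a local boundedness statement of the kind proved by Trudinger \cite{Tr}.

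\begin{lemma}\label{moser}
Let $u$ be locally Lipschitz on $U\setminus D$, with $\Delta u\geq0$ weakly and $u\leq C\log T$. Then $u$ is bounded above near the origin.
\end{lemma}
\begin{proof}
The $x_j$ are pluriharmonic, so $u_\delta=\max(u-\delta\sum x_j,0)$ is subharmonic for $\delta>0$, and it vanishes near $D$. In the real coordinates $|z_j|^{\alpha_j-1}z_j$ the metric $\oc$ is uniformly Euclidean, and $T\in L^q$ for all $q<\infty$. By \eqref{old}, H\"older's inequality and the Euclidean Sobolev inequality, there are $\gamma'>\gamma>1$ and $q<2$ such that
$$\|h\|_{L^{2\gamma}(\omega)}\leq C\|h\|_{L^{2\gamma'}(\oc)}\leq C\|\nabla h\|_{L^q(\oc)}\leq C\|\nabla h\|_{L^2(\omega)}$$
for $h$ compactly supported in $U\setminus D$.

Fix $1<\gamma_1<\gamma$. A cutoff between concentric balls $B_r\subset B_{r'}$ in these coordinates has $\omega$-gradient at most $CT^C/(r'-r)$. The Caccioppoli and H\"older inequalities therefore give, for all $t\geq1$,
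$$\|u_\delta^t\|_{L^{2\gamma}(B_r)}\leq\frac{C}{r'-r}\|u_\delta^t\|_{L^{2\gamma_1}(B_{r'})}.$$
Moser iteration bounds $u_\delta$ near the origin by $C\|\log T\|_{L^{2\gamma_1}}$, independently of $\delta$. Now let $\delta\to0$.
\end{proof}

For $j\leq k$ put $G_j=|\de x_j|^2=\alpha_j^2g^{j\ov j}/|z_j|^2$. For a function of $x$ alone,
$$\Delta h(x)=\sum_{i,l}\frac{\de^2h}{\de x_i\de x_l}\langle\de x_i,\de x_l\rangle,$$
so convex functions of $x$ are subharmonic. The next lemma controls the angles between the coordinate directions.

\begin{lemma}\label{angle}
Near the origin, $1\leq g_{j\ov j}g^{j\ov j}\leq Cx_j^{1/8}$ for each $j\leq k$.
\end{lemma}
\begin{proof}
The lower bound is the Cauchy-Schwarz inequality. Consider $u=\log(g_{j\ov j}g^{j\ov j})-\frac18\log x_j$. By \eqref{bochner} and (H1),
$$\Delta u\geq-\frac{(\ow)_{j\ov j}}{g_{j\ov j}}+\frac{G_j}{8x_j^2}\geq\left(\frac18-\frac{C_0}{g_{j\ov j}g^{j\ov j}}\right)\frac{G_j}{x_j^2}.$$
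This is nonnegative where $u\geq\log(8C_0)$. So $\max(u,\log(8C_0))$ is subharmonic. It is $O(\log T)$ by \eqref{old}, and Lemma \ref{moser} applies.
\end{proof}

We now construct the weights. Let $\Phi=\log P$, with subscripts denoting derivatives in $x$. Write $x\wedge t=(\min(x_i,t))_{i\leq k}$, and define
$$H_j(x)=\int_1^{x_j}\Phi_j(x\wedge t)\,dt,\qquad j\leq k.$$

\begin{lemma}\label{weights}
The functions $H_j$ are nonnegative and locally $C^{1,1}$, and:
\begin{itemize}
\item[(a)] $\sum_jH_j=\log P-\log P(1,\dots,1)$.
\item[(b)] $|\de_i\de_lH_j|\leq C\log T/(x_ix_l)$ almost everywhere.
\item[(c)] Where $x_i$ is strictly the largest coordinate, $\de_iH_i=\Phi_i(x)$ and $\de_iH_j=0$ for $j\neq i$.
\item[(d)] If $x_1\geq\dots\geq x_k$, then $H_j=\sum_{l\geq j}\kappa_j(I_l)\log(x_l/x_{l+1})+O(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $P$ has nonnegative coefficients, $\Phi_j\geq0$ and $|\de^a\Phi|\leq C_ax^{-a}$ for $|a|\geq1$. Integrating $\frac d{dt}\Phi(x\wedge t)$ gives (a). Next,
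$$\de_jH_j=\Phi_j(x\wedge x_j),\qquad\de_lH_j=\int_{\min(x_l,x_j)}^{x_j}\Phi_{jl}(x\wedge t)\,dt\quad(l\neq j).$$
These functions are locally Lipschitz, and they give (c). Applying $\de_i$ to $\de_lH_j$ produces second derivatives of $\Phi$ of size $O(1/(x_ix_l))$, and an integral bounded by $C\int_1^T\frac{dt}{t\,x_ix_l}$. This gives (b).

Finally, let $j\leq l$ and $x_{l+1}\leq t\leq x_l$. By Lemma \ref{poly}(c) and \eqref{abel}, at the point $x\wedge t$ we have $P_{I_l}P^{I_l}\asymp\mathfrak m$, and every other monomial of $P$ is at most $\mathfrak m\,x_{l+1}/t$. Hence $t\Phi_j(x\wedge t)=\kappa_j(I_l)+O(x_{l+1}/t)$, and integration gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $j>k$ set $\alpha_j=1$ and $H_j=0$. We claim that each of the functions
$$u_j=\log\big(|z_j|^{2-2\alpha_j}g_{j\ov j}\big)-H_j,\qquad1\leq j\leq n,$$
is bounded above near the origin. By \eqref{bochner} and $g_{j\ov j}g^{j\ov j}\geq1$, almost everywhere
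\begin{equation}\label{uj}
\Delta u_j\geq-(\ow)_{j\ov j}g^{j\ov j}-\sum_{i,l}\de_i\de_lH_j\,\langle\de x_i,\de x_l\rangle.
\end{equation}

By \eqref{old}, $G_i$ lies between $C^{-1}T^{-C}e^{x_i}$ and $CT^Ce^{x_i}$. Fix a large constant $K$, and call an index $i\leq k$ \emph{dominant} at a given point if $x_i\geq T-K\log T$. We compute at a point where, say, $x_1=T$. If $K$ is large enough then
\begin{equation}\label{small}
G_l\leq CT^{-10}G_1\ \text{ for $l$ not dominant},\qquad g^{l\ov l}\leq CT^{-10}G_1\ \text{ for }l>k.
\end{equation}
With $\delta=1/(4K)$ and $\ve$ as in \eqref{wp}, define
$$b=\sum_{i\leq k}x_i^{-\ve}+\sum_{i<l\leq k}b_{il},\qquad b_{il}=\big(-\log(e^{-\delta x_i}+e^{-\delta x_l})\big)^{-1/4}.$$
Near the origin every summand is a bounded convex function of $x$. We show that $\Delta(u_j+Cb)\geq0$, considering two cases.

\emph{Case 1: the index $1$ is the only dominant one.} By \eqref{small} and Lemma \ref{weights}(b), the terms of the sum in \eqref{uj} with $(i,l)\neq(1,1)$ are $O(T^{-4}G_1)$. If $j\neq1$, the term $(1,1)$ vanishes by Lemma \ref{weights}(c), and $(\ow)_{j\ov j}g^{j\ov j}=O(T^{-10}G_1)$ by (H1). If $j=1$, the two remaining terms cancel to leading order, by Lemma \ref{weights}(c) and \eqref{wp}:
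$$-(\ow)_{1\ov1}g^{1\ov1}-\Phi_{11}G_1=O(T^{-2-\ve}G_1).$$
In either event, $\Delta u_j\geq-CT^{-2-\ve}G_1=-C'\Delta x_1^{-\ve}$.

\emph{Case 2: there are at least two dominant indices.} By (H1), \eqref{small} and Lemma \ref{weights}(b),
\begin{equation}\label{case2}
\Delta u_j\geq-C\frac{\log T}{T^2}\sum_{i\text{ dominant}}G_i.
\end{equation}
Given a dominant $i$, choose another dominant index $l$. The Hessian of $\log(e^{-\delta x_i}+e^{-\delta x_l})$ is at least $\frac{\delta^2}4e^{-\delta|x_i-x_l|}(dx_i-dx_l)^2$, and $e^{-\delta|x_i-x_l|}\geq T^{-1/4}$. Evaluating $\de x_i-\de x_l$ on $\de/\de z_i$ and using Lemma \ref{angle}, we get
$$|\de x_i-\de x_l|^2\geq\frac{\alpha_i^2}{|z_i|^2g_{i\ov i}}\geq cT^{-1/8}G_i.$$
Hence
$$\Delta b_{il}\geq cT^{-5/4}\,T^{-1/4}\,T^{-1/8}G_i=cT^{-13/8}G_i,$$
and these terms absorb the right side of \eqref{case2}.

So $u_j+Cb$ is a locally $C^{1,1}$ subharmonic function. It is at most $C\log T$ by \eqref{old}, and Lemma \ref{moser} proves the claim.

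Let $\omega'=\sum_je^{H_j}|z_j|^{2\alpha_j-2}[dz_j]^2$. The claim says that $\tr{\omega'}{\omega}\leq C$. On the other hand $\omega^n\asymp(\omega')^n$, by \eqref{vol}, Proposition \ref{volest} and Lemma \ref{weights}(a). Therefore $\omega\asymp\omega'$, which is \eqref{sharp} by Lemma \ref{weights}(d).
\end{proof}

\section{The case when the base is a surface}\label{sectsurf}
In this section $n=2$ and we prove Theorem \ref{main2}. Fix $o\in N$ such that $F=\pi^{-1}(o)$ is a curve. Embed a neighborhood of $o$ in a complex Euclidean space, with $o$ at the origin, and let $\rho$ be the Euclidean norm. Put $U=\{\rho<\rho_0\}$ with $\rho_0$ small, and $\ti U=\pi^{-1}(U)$. All auxiliary data below are chosen on a slightly larger neighborhood. We identify $\ti U\setminus E$ with $U\setminus D$, and from now on the $E_i$ are the components of $E\cap\ti U$.

Fix a K\"ahler metric $\omega_{\ti N}$ on $\ti N$, and a Hermitian metric $\ol$ on $T_{\ti N}(-\log E)$. For a real divisor $Z=\sum c_iE_i$ write $|s^Z|=\prod|s_i|^{c_i}$.

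By \cite[Theorems 2.3 and 5.2, and \S\S4, 5, 7]{GTZ}, there is a $\mathbb Q$-divisor $A=\sum\alpha_iE_i$, with all $\alpha_i>0$ and with $\alpha_i\leq1$ for $E_i\not\subset F$, such that
\begin{gather}
C^{-1}|s^A|^2\ol^2\leq\omega^2\leq C\Lambda^C|s^A|^2\ol^2,\label{vol2}\\
C^{-1}\rho^C\Lambda^{-C}\omega_{\ti N}\leq\omega\leq C\rho^{-C}\Lambda^C\ol.\label{rough}
\end{gather}
From (H1), applied on $\ti N$, and from Corollary \ref{cor1}, we also have
\begin{equation}\label{bdry}
\ow\leq C\ol\ \text{ on }U\setminus D,\qquad C^{-1}\omega_{\ti N}\leq\omega\leq C\ol\ \text{ near }\de U.
\end{equation}
The volume estimate holds on all of $\ti N$. Together with \eqref{twisted}, it shows that $\ow$ extends to a closed positive current with zero Lelong numbers in the class $2\pi c_1(A-K_{\ti N}-E)-\lambda\pi^*[\omega_N]$. This class is therefore nef \cite{De}, and so
\begin{equation}\label{nef}
(K_{\ti N}+E-A)\cdot E_i\leq0\quad\text{for all }E_i\subset F.
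\end{equation}

\subsection{A maximum principle}
The following lemma allows a logarithmic pole of any size at $o$. This is what lets us start from the rough bound \eqref{rough}. The barrier in its proof is of the type used by Guenancia-P\u aun \cite{GP}.

\begin{lemma}\label{maxp}
Let $G\subset U\setminus D$ be open, and let $u$ be locally Lipschitz on $G$. Suppose that $u\leq C(1-\log\rho+\log\Lambda)$, that $\limsup u\leq C$ at all points of $\de G\setminus D$, and that for some $\delta>0$ we have weakly
\begin{equation}\label{allowed}
\Delta u\geq-C|s^E|^\delta\big(\tr{\omega}{\ol}+|s^A|^{-1}\big).
\end{equation}
Then $u$ is bounded above on $G$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to $\Delta u\geq0$.} Choose an effective divisor $Z$ supported on $F$ with $-Z$ relatively ample. After replacing $Z$ by a large multiple, there is a function $\chi=\log|s^Z|^2+\text{(smooth)}$ such that $\chi$ and all the functions $\chi+\log|s_i|^2$ have complex Hessian at least $\omega_{\ti N}$ on $\ti U\setminus E$. For small $\delta'>0$, the bounded function $b=e^{\delta'\chi}(1+\sum|s_i|^{2\delta'})$ satisfies
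$$\ddbar b\geq c|s^E|^{\delta/2}\Big(\omega_{\ti N}+\sum_i[\de\log|s_i|^2]^2\Big)\geq c'|s^E|^{\delta/2}\ol.$$
By \eqref{vol2} and the arithmetic-geometric mean inequality, $\tr{\omega}{\ol}\geq c\Lambda^{-C}|s^A|^{-1}$. So $u+Cb$ is subharmonic. We may thus assume that $\Delta u\geq0$, and that $\limsup u\leq0$ on $\de G\setminus D$.

\emph{Step 2: the function $v=\log\rho^2$ has finite energy.} Write $\omega=dd^c\phi$ on $U$, with $\phi$ bounded and psh. Let $0\leq g\leq1$ be smooth and compactly supported in $(-\infty,\log\rho_0^2)$, with $\int|g'|\leq2$. Integrating by parts on the manifold $U\setminus\{o\}$ gives
$$\int g(v)\,dv\wedge d^cv\wedge dd^c\phi=-\int\phi\,\big(g'(v)\,dv\wedge d^cv+g(v)\,dd^cv\big)\wedge dd^cv.$$
Since $v$ is psh, $\mu(t)=\int_{v=t}d^cv\wedge dd^cv$ is nonnegative and nondecreasing, hence bounded. The right side above is at most $\sup|\phi|\int(|g'|\mu+g\mu')\,dt\leq C$. Letting $g\to1$ shows that $\int_{U\setminus D}|\nabla v|^2\omega^2<\infty$.

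\emph{Step 3.} Let $h\not\equiv0$ be holomorphic near $\ov U$, with $h|_D=0$ and $|h|\leq1$. For $\ve>0$, extend $u_\ve=\max(u-\ve+\ve\log|h|,0)$ by zero to $U\setminus D$. Since $\log|h|\leq C-\Lambda$, this subharmonic function vanishes near $\de U$ and near $D\setminus\{o\}$, and $u_\ve\leq C_\ve|v|$. The Caccioppoli inequality, with a cutoff that is linear in $v$ on $[-2t,-t]$, gives
$$\int_{v>-t}|\nabla u_\ve|^2\omega^2\leq C_\ve\int_{-2t<v<-t}|\nabla v|^2\omega^2.$$
By Step 2 the right side tends to zero as $t\to\infty$. So $u_\ve=0$, and letting $\ve\to0$ gives $u\leq0$.
\end{proof}

\subsection{The central curve}
We next choose $E_0$. This is a version, adapted to \eqref{nef}, of the usual construction of a Koll\'ar component (see e.g.\ \cite{Xu}).

\begin{lemma}\label{center}
There are a component $E_0\cong\mathbb P^1$ of $F$ and an effective $\mathbb Q$-divisor $L=\sum l_iE_i$ with support $F$ such that, writing $B=A-L=\sum b_iE_i$:
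\begin{itemize}
\item[(a)] $L\cdot E_0<0$, and $L\cdot E_i=0$ for the other components of $F$.
\item[(b)] $b_0=0$, and $b_i>0$ for all $i\neq0$.
\item[(c)] Let $\Sigma\subset E_0$ be the set of points $q$ where $E_0$ meets another component $E_q$. Then $b_q\leq1$ for $q\in\Sigma$, and $\sum_{q\in\Sigma}(1-b_q)<2$.
\item[(d)] For some integer $\nu\geq1$ there is a holomorphic function on $\ti U$ with divisor $\nu L+H$, where $H\geq0$ does not contain $E_0$ and is disjoint from all $E_i$ with $i\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the negativity lemma: a divisor that is supported on some components of $F$, and meets each of them nonpositively, is effective. Put $\Gamma=\sum_{E_i\not\subset F}(1-\alpha_i)E_i\geq0$.

Let $\Gamma_0$ be supported on $F$, with $(K_{\ti N}+\Gamma_0)\cdot E_i=0$ for $E_i\subset F$. By \eqref{nef} and the negativity lemma, $\Gamma_0\leq E-A-\Gamma$, so its coefficients are less than $1$. Thus $(N,o)$ is log terminal, hence rational \cite[\S4.1]{KM}, and the components of $F$ are smooth rational curves.

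Choose $Z$ supported on $F$ with $Z\cdot E_i<0$ for all $E_i\subset F$. After perturbing and scaling, $Z\leq A$, with equality of coefficients along exactly one component $E_0$. Define $L$, supported on $F$, by $l_0=\alpha_0$ and $L\cdot E_i=0$ for the other $E_i\subset F$. The negativity lemma gives $\alpha_0E_0\leq L\leq Z$, which proves (b). Since $F$ is connected, the support of $L$ is all of $F$, and $L^2<0$ gives (a).

By adjunction, (a) and \eqref{nef},
$$-2+\sum_{q\in\Sigma}(1-b_q)=(K_{\ti N}+E-B)\cdot E_0\leq L\cdot E_0<0.$$
Let $\Gamma_1$ be supported on the components $E_i\neq E_0$ of $F$, with $(K_{\ti N}+E_0+\Gamma+\Gamma_1)\cdot E_i=0$ for each of them. Then $(\Gamma+\Gamma_1)|_{E_0}$ is the different of the effective divisor $\Gamma$ on the surface obtained by contracting these components, so it is effective \cite[16.5]{Ko}. By (a), \eqref{nef} and the negativity lemma, $E-B\geq E_0+\Gamma+\Gamma_1$. Hence $1-b_q\geq0$, and (c) holds.

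Finally, on a resolution of a rational surface singularity, a line bundle of nonnegative degree on all exceptional curves is globally generated \cite[Theorem 12.1]{Lip}. By (a), a general section of $\mathcal O(-\nu L)$ gives (d), after shrinking $U$.
\end{proof}

By a theorem of Grauert \cite[\S4]{Gr}, a neighborhood of a smooth rational curve with negative self-intersection is biholomorphic to a neighborhood of the zero section in its normal bundle. We make this identification for $E_0$. Around each $q\in\Sigma$ choose a coordinate disc $\{|y|<2\}\subset E_0$ centered at $q$, and a linear fiber coordinate $\xi$ over it. We take these discs disjoint from each other and from $H$.

Let $\mathcal C$ be the part of $\ti U$ that lies, in this neighborhood, over the complement of the discs $\{|y|<1\}$, and let $\mathcal T=\ti U\setminus\mathcal C$. For $\rho_0$ small, $\mathcal C$ is closed in $\ti U$ and meets $E$ only in $E_0$. Moreover $\ov{\mathcal T}$ is disjoint from $H$, and meets $\mathcal C$ in the sets $\{|y|=1\}$.

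Put $r=|s^L|$, so that $|s^A|=r|s^B|$. Let $\zeta$ be the multivalued $\nu$-th root of the function in (d). On $\ov{\mathcal T}$ we have $|\zeta|\asymp r$. The form $\eta=d\zeta/\zeta$ has nonzero residue along each component of $F$, so for $\rho_0$ small it is a nowhere vanishing section of $\Omega^1_{\ti N}(\log E)$ on $\ov{\mathcal T}$.

We shall improve step by step the exponent $\theta$ in the estimate
\begin{equation}\tag{$*_\theta$}
\omega\leq Cr^{-2\theta}\ol\quad\text{on }\mathcal C\setminus E.
\end{equation}

\subsection{Propagating the estimate}
\begin{proposition}\label{prop1}
Suppose that $(*_\theta)$ holds with $\theta\geq-\frac14$, and let $\gamma>0$. Then on $\mathcal T\setminus E$ we have
\begin{gather}
|Y|\leq C\Lambda^Cr^{-\theta}|s^B|\,|Y|_{\log}\quad\text{for all }Y\in\ker\eta,\label{t1}\\
\omega\leq C_\gamma r^{-2\theta-2\gamma}\ol.\label{t2}
\end{gather}
\end{proposition}
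\begin{proof}
In dimension two, for $Y\in\ker\eta$ with $|Y|_{\log}=1$ we have
\begin{equation}\label{dual}
|Y|^2\asymp|\eta|^2\,\frac{\omega^2}{\ol^2}.
\end{equation}
On $\{|y|=1\}$ we have $|s^A|\asymp r$, so $(*_\theta)$ and \eqref{vol2} give $|\eta|\leq Cr^{-\theta-1}$ there. Together with \eqref{bdry}, this shows that $u=\log|\zeta^{\theta+1}\eta|^2$ is bounded above on $\de\mathcal T\setminus E$. It satisfies $\Delta u\geq-1$ by \eqref{bochner}, which implies \eqref{allowed}, and it has the required growth by \eqref{rough}. Lemma \ref{maxp} gives $|\eta|\leq Cr^{-\theta-1}$ on $\mathcal T\setminus E$. Now \eqref{t1} follows from \eqref{dual} and \eqref{vol2}.

For the remaining direction we glue local vector fields by taking a maximum, in the manner of Richberg \cite{Ri}. Cover $\ov{\mathcal T}$ by finitely many open sets $O_j'\Subset O_j$, such that near $\ov{O_j}$ there is a holomorphic section $V_j$ of $T_{\ti N}(-\log E)$ with $\eta(V_j)=1$. Put
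$$u_j=\tfrac12\log\big(1+|\zeta^{\theta+\gamma}V_j|^2\big).$$
By \eqref{bochner} and \eqref{bdry},
$$\Delta u_j\geq-|\zeta^{\theta+\gamma}V_j|^2_{\rm WP}\geq-Cr^{-1/2}\geq-C|s^A|^{-1/2}.$$
On overlaps $V_i-V_j\in\ker\eta$. The divisor $\gamma L+B$ has positive coefficients along all of $E$, so \eqref{t1} gives, for some $\delta>0$,
$$|u_i-u_j|\leq C\Lambda^Cr^\gamma|s^B|\leq C_1|s^E|^\delta.$$

Choose cutoffs $\chi_j\in C_c^\infty(O_j)$ equal to $1$ on $O'_j$, and define on $\mathcal T\setminus E$
$$u=\max_j\big(u_j+2C_1|s^E|^\delta\chi_j\big),$$
where at each point the maximum is over the $O_j$ that contain it. Near $\de O_j$ the $j$-th term is not the largest, so $u$ is locally a maximum of smooth functions. Since $\ddbar(|s^E|^\delta\chi_j)\geq-C|s^E|^\delta\ol$, each of them satisfies \eqref{allowed} after decreasing $\delta$, and hence so does $u$. The other hypotheses of Lemma \ref{maxp} follow from $(*_\theta)$, \eqref{bdry} and \eqref{rough}. Thus $|V_j|\leq Cr^{-\theta-\gamma}$. By \eqref{t1} the same bound holds for $Y\in\ker\eta$ with $|Y|_{\log}=1$, and \eqref{t2} follows.
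\end{proof}

\subsection{Improving the estimate}
We now compare $\omega$ with a K\"ahler cone over a conical metric on $E_0$. Flat cones of this kind appear in the work of Panov \cite{Pa} and de Borbon-Spotti \cite{dBS}. Ours need not be flat, nor be the tangent cone of $\omega$.

\begin{proposition}\label{prop2}
There are $0<\ve<\frac14$ and $\gamma>0$ such that, for every $\theta\geq-\ve/2$, the estimate $(*_\theta)$ implies $(*_{\theta'})$ with $\theta'=\max(\theta-\gamma,-\ve/2)$.
\end{proposition}
\begin{proof}
\emph{Step 1: the region.} Let $\tau=\min(\frac12,\frac{\alpha_0}4)$. For $q\in\Sigma$, we call the set $\{|\xi|^\tau<|y|\leq1\}\cap\ti U$ a \emph{neck}. Let $G$ be the union of $\mathcal C$ and the necks, with $E_0$ removed. For $\rho_0$ small, $G$ is open, its closure in $\ti N$ meets $E$ only in $E_0$, and its boundary in $U\setminus D$ lies in the sets $\{|y|=|\xi|^\tau\}$.

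The curve $E_q$ is a graph $y=O(\xi)$, and on a neck $|\xi/y|\leq\min(|y|,|\xi|^{1/2})$. So on a neck $|s_0|\asymp|\xi|$, $|s_q|\asymp|y|$, and
\begin{equation}\label{neck}
\eta=\alpha_0\frac{d\xi}\xi+l_q\frac{dy}y+O(|y|),\qquad\ol\asymp\Big[\frac{d\xi}\xi\Big]^2+\Big[\frac{dy}y\Big]^2\asymp[\eta]^2+\Big[\frac{dy}y\Big]^2,
\end{equation}
where the error is measured with $\ol$.

\emph{Step 2: the cone.} Let $\omega_1$ be a K\"ahler form on $E_0\setminus\Sigma$ equal to $|y|^{2b_q-2}[dy]^2$ near each $q$. By Lemma \ref{center}(c), $\Ric(\omega_1)$ has positive integral over $E_0\setminus\Sigma$. So we can solve $\ddbar g_1=\Ric(\omega_1)-c\,\omega_1$ with $c>0$. The solution $g_1$ is bounded, because $\omega_1$ has $L^t$ density for some $t>1$. Let $\omega_0$ be the multiple of $e^{g_1}\omega_1$ with area $-2\pi L\cdot E_0>0$. Then $\Ric(\omega_0)=c\,\omega_1\geq2\ve\omega_0$ for some $0<\ve<\frac14$.

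By the choice of area, the normal bundle has a Hermitian norm $R^{1/\alpha_0}$ over $E_0\setminus\Sigma$ such that $\ddbar\log R^2=\omega_0$ away from the zero section, and such that near each $q$
$$\log R^2=\alpha_0\log|\xi|^2+l_q\log|y|^2+f_q(y)$$
with $f_q$ bounded. In particular $R\asymp r$ on $G$. Define
$$\hat\omega=\ddbar R^{2\ve}=\ve R^{2\ve}\big(\omega_0+\ve[\de\log R^2]^2\big).$$
This is a K\"ahler cone metric, so its curvature tensor vanishes whenever one argument is $\xi\de_\xi$. In dimension two only one component remains, and it is determined by $\Ric(\hat\omega)=\Ric(\omega_0)-2\ve\omega_0\geq0$. So $\hat\omega$ has nonnegative bisectional curvature.

The Euclidean Laplacian of $f_q$ is $O(|y|^{2b_q-2})$, with $0<b_q\leq1$. Differentiating the Newtonian potential gives $|\de_yf_q|\leq C|y|^{b_q-1}$. By \eqref{neck}, $\de\log R^2=\eta+O(|y|^{b_q})$ on a neck. Therefore
\begin{equation}\label{hat}
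\hat\omega\asymp r^{2\ve}\Big([\eta]^2+|y|^{2b_q}\Big[\frac{dy}y\Big]^2\Big)\ \text{ on the necks},\qquad\hat\omega\asymp r^{2\ve}\ol\ \text{ on }\mathcal C.
\end{equation}

\emph{Step 3: the differential inequality.} Let $g_2$ solve $\ddbar g_2=-c_2\omega_0$ on $E_0\setminus\Sigma$, with $g_2=\log|y|^2+O(1)$ near each $q$; the constant $c_2\geq0$ is determined by this. Fix $\kappa>0$ with $\kappa c_2\leq\ve/2$. Since $\theta'\geq-\ve/2$, the weight $\Xi=R^{2\theta'+2\ve}e^{\kappa g_2}$ has psh logarithm. Put
$$u=\log\big(1+\Xi\,\tr{\hat\omega}{\omega}\big).$$
As $\hat\omega$ has nonnegative bisectional curvature, the Aubin-Yau inequality and \eqref{twisted} give
$$\Delta\log\tr{\hat\omega}{\omega}\geq-\frac{\tr{\hat\omega}{\Ric(\omega)}}{\tr{\hat\omega}{\omega}}\geq-\frac{\tr{\hat\omega}{\ow}}{\tr{\hat\omega}{\omega}}.$$
Using \eqref{bdry}, \eqref{hat} and $2\theta'\geq-\frac14$, we obtain on $G$
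$$\Delta u\geq-\Xi\,\tr{\hat\omega}{\ow}\geq-Cr^{2\theta'}|s^B|^{-2}\geq-C\,\frac{r^{3/4}}{|s^B|}\,|s^A|^{-1}.$$
On $G$ we have $r\leq|s_0|^{\alpha_0}$, $|s^B|\geq c|s_0|^\tau$ and $|s^E|\geq c|s_0|^2$. Hence $r^{3/4}/|s^B|\leq C|s^E|^{\alpha_0/4}$, and \eqref{allowed} holds. The growth hypothesis of Lemma \ref{maxp} follows from \eqref{rough} and \eqref{hat}.

\emph{Step 4: the boundary values.} The function $u$ is bounded on $\ov G\cap\de U$, which is a compact subset of $N\setminus D$. On a neck, apply \eqref{t2} and \eqref{t1} to the frame dual to $(\eta,dy/y)$. Since $\Lambda\leq C(1-\log r)$ there, we get
$$\omega\leq Cr^{-2\theta-2\gamma}\Big([\eta]^2+|y|^{2b_q}\Big[\frac{dy}y\Big]^2\Big).$$
By \eqref{hat} and $\theta'\geq\theta-\gamma$, it follows that $\Xi\,\tr{\hat\omega}{\omega}\leq Cr^{-4\gamma}|y|^{2\kappa}$. On $\{|y|=|\xi|^\tau\}$ we have $r\asymp|y|^{\alpha_0/\tau+l_q}$. So $u$ is bounded there if we choose $\gamma$ with $2\gamma(\alpha_0/\tau+l_q)\leq\kappa$ for all $q$. This choice does not depend on $\theta$.

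By Lemma \ref{maxp}, $u$ is bounded above on $G$. On $\mathcal C$ this says precisely that $(*_{\theta'})$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By compactness it suffices to prove the estimate near each point of $E$. Away from the exceptional curves it follows from Corollary \ref{cor1}. So consider a fiber $F=\pi^{-1}(o)$ as above.

By \eqref{rough}, $(*_\theta)$ holds for large $\theta$. Finitely many applications of Proposition \ref{prop2} give $(*_{-\ve/2})$. Proposition \ref{prop1}, with $\gamma=\ve/4$, then gives for some $\beta>0$
$$\omega\leq Cr^{\ve/2}\ol\ \text{ on }\ti U\setminus E,\qquad|Y|\leq C|s^E|^\beta|Y|_{\log}\ \text{ for }Y\in\ker\eta\text{ on }\mathcal T\setminus E.$$
Since $L$ has support $F$, the first bound suffices near any point of $F$ that lies only on exceptional components.

At the other points of $F$, we have locally $F=\{w_1=0\}$, and $\{w_2=0\}$ is a non-exceptional component of $E$. Such a point lies in $\mathcal T$, and we can choose $w_1$ so that $\zeta$ is a power of $w_1$. Then $w_2\de_{w_2}\in\ker\eta$. After decreasing $\beta$, the two bounds give $|w_i\de_{w_i}|\leq C|w_i|^\beta$ for $i=1,2$. Hence
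$$\omega\leq C\sum_{i=1}^2\frac{[dw_i]^2}{|w_i|^{2-2\beta}},$$
as required.
\end{proof}

\end{document}
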